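\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\Td}{\mathcal{T}}
\newcommand{\Kc}{\mathcal{K}_{R,comp}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\parindent=0pt
\parskip=3pt

\title{Spherical waves and the energy outside a truncated cone}
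\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy that a free wave keeps outside the cone $|x|=|t|+R$ in odd dimension. C\^ote and Laurent computed it for non radial data, and described the data for which it vanishes. We give a short proof of their theorem, with no Fourier transform, Radon transform or radiation field. It rests on a family of explicit spherical waves: their exterior energy is read off from their supports, and orthogonality to them is an Euler differential equation. Independently, we derive the radiation field in every dimension from the formula for the Poisson kernel.
\end{abstract}

\subjclass[2010]{35L05, 35B40}
\keywords{linear wave equation, exterior energy, channel of energy, non radiative solutions}
\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Asymptotic profile in any dimension}

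This note deals with complex valued solutions of
\begin{equation}\label{eq:lw}
\begin{cases}
\partial_{tt}u-\Delta u=0,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in\Hc:=\dot H^1\times L^2(\R^d),
\end{cases}
\qquad (t,x)\in\R\times\R^d .
\end{equation}
We want to know how much of the energy remains in the region $|x|\ge|t|+R$ as $t\to\pm\infty$, a question which underlies the channel of energy method. In odd dimension, the answer is the main theorem of C\^ote and Laurent \cite{CL}, stated below as Theorem~\ref{th:ext}. Our purpose is to prove it in an elementary way.

Their argument starts from the large time profile of $u$. Ours does not need this profile. However, it also admits a short derivation, so we include it and state it first.

Throughout, $x=r\omega$ with $r=|x|$ and $\omega\in\Sp$. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, we denote by $|D|$ the Fourier multiplier $|\xi|$, and we set
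\[
\mu=\frac{d-1}2,\qquad \tau=\frac{\pi\mu}{2}.
\]
For $f\in L^2(\R^d)$, define the functions $A^\pm f$ and $\Td f$ on $\R\times\Sp$ by
\begin{equation}\label{def:A}
\mathcal F_{s\to\nu}(A^\pm f)(\nu,\omega)=\frac{e^{\mp i\tau}}{(2\pi)^{\mu}}\,\one_{\pm\nu>0}\,|\nu|^\mu\hat f(\nu\omega),
\qquad \Td=\frac{A^++A^-}{\sqrt2}.
\end{equation}
In the notation of \cite{CL}, $A^\pm f(s,\omega)=(2\pi)^{-\mu}e^{\mp i\tau}f^\pm_\omega(s)$. For $f\in\dot H^1$, the same formula multiplied by $i\nu$ defines $\partial_sA^\pm f$ and $\partial_s\Td f$.

\begin{thm}[Radiation field, \cite{CL}]\label{th:rad}
Let $d\ge1$.

1) For every $f\in L^2(\R^d)$,
\begin{equation}\label{eq:half}
(e^{\pm it|D|}f)(x)-r^{-\mu}(A^\mp f)(r-t,\omega)\to0\quad\text{in }L^2(\R^d)\text{ as }t\to+\infty,
\end{equation}
and
\begin{equation}\label{eq:conc}
\lim_{R\to+\infty}\limsup_{t\to\pm\infty}\|e^{it|D|}f\|_{L^2(|r-|t||\ge R)}=0.
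\end{equation}

2) If $u$ solves \eqref{eq:lw}, then as $t\to+\infty$,
\begin{equation}\label{eq:wave}
\nabla_{t,x}u(t,x)-\frac{(\partial_s\Td u_0-\Td u_1)(r-t,\omega)}{\sqrt2\,r^{\mu}}\begin{pmatrix}-1\\ \omega\end{pmatrix}\to0\quad\text{in }L^2(\R^d)^{1+d},
\end{equation}
and \eqref{eq:conc} holds with $\nabla_{t,x}u(t)$ in place of $e^{it|D|}f$.
\end{thm}

Radiation fields go back to Friedlander \cite{F80}; see also \cite{LP} and \cite{LSW}. The statement above is proved in \cite{CL} by stationary phase.

\subsection{Odd dimension}

Let $d\ge3$ be odd and let $R>0$. We identify a solution of \eqref{eq:lw} with its initial data. Thus $\|u\|_\Hc=\|\nabla_{t,x}u(t)\|_{L^2}$ for every $t$.

\begin{definition}
The exterior energy of $u\in\Hc$ is
\[
E_{ext,R}(u)=\frac12\Big(\lim_{t\to+\infty}e_u(t)+\lim_{t\to-\infty}e_u(t)\Big),
\qquad e_u(t):=\int_{|x|\ge|t|+R}|\nabla_{t,x}u(t,x)|^2dx.
\]
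\end{definition}

The limits exist because, by the local energy inequality, $e_u(t)$ and $e_u(-t)$ are non increasing for $t\ge0$.

We now list the data which will turn out to have no exterior energy. Let $\Kc$ be the subspace of $\Hc$ made of the data that vanish for $|x|>R$. Fix an orthonormal basis $(Y_\ell)_{\ell\in\M}$ of $L^2(\Sp)$ made of spherical harmonics, and let $l=l(\ell)$ be the degree of $Y_\ell$. For $k\in\N=\{0,1,\dots\}$, put
\[
\alpha_k=2k+2-l-d
\]
and
\[
f_{k,\ell}(x)=\begin{cases}(r/R)^{\alpha_k}Y_\ell(\omega)&\text{if }r>R,\\ (r/R)^{l}\,Y_\ell(\omega)&\text{if }r\le R,\end{cases}
\qquad
g_{k,\ell}(x)=\one_{r>R}\,r^{\alpha_k}Y_\ell(\omega).
\]
Keeping only the functions of finite energy, we obtain the finite dimensional space
\[
P_\ell(R)=\Span\big(f_{k,\ell}\,;\ \alpha_k<1-\tfrac d2\big)\times\Span\big(g_{k,\ell}\,;\ \alpha_k<-\tfrac d2\big)\subset\Hc .
\]
Let $P(R)$ be the closed subspace of $\Hc$ generated by $\Kc$ and all the $P_\ell(R)$. These spaces are pairwise orthogonal (note that $f_{k,\ell}$ is harmonic for $r<R$), so that $P(R)$ is the orthogonal sum considered in \cite{CL}. The main result is the following.

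\begin{thm}[\cite{CL}]\label{th:ext}
Let $d\ge3$ be odd, let $R>0$, and let $\pi_R$ be the orthogonal projection of $\Hc$ onto $P(R)$. Every solution $u$ of \eqref{eq:lw} satisfies
\begin{equation}\label{eq:main}
\|(u_0,u_1)\|_\Hc^2=2E_{ext,R}(u)+\|\pi_R(u_0,u_1)\|_\Hc^2 .
\end{equation}
If $(u_0,u_1)\in P(R)$, then in the region $\mathcal C_R=\{(t,x)\,;\ |x|\ge|t|+R\}$ one has $u(t,x)=\sum_{\ell\in\M}v_\ell(t,r)Y_\ell(\omega)$, where
\begin{equation}\label{eq:form}
v_\ell(t,r)=\sum_{j=1}^{B}\frac1{r^{d+l-j}}\sum_{i=0}^{B-j}d_{i,j}\,t^i,\qquad B=\frac{d+1}2+l,
\end{equation}
for some $d_{i,j}\in\mathbb C$ depending on $\ell$.
\end{thm}

The series converges in the energy norm, uniformly in $t$. By the trace theorem, it also converges in $L^2(\Sp)$ for every $(t,r)$ with $r\ge|t|+R$.

The case $R=0$ is due to Duyckaerts, Kenig and Merle \cite{DKM}. Radial data were treated by Kenig, Lawrie, Liu and Schlag \cite{KLLS}, by means of Bessel functions. Li, Shen and Wei \cite{LSW} used radiation fields to prove \eqref{eq:main} with $P(R)$ replaced by the space $\{E_{ext,R}=0\}$, and they computed the radial part of that space in every dimension; see \cite{LSWW} for non radial data in even dimension. In \cite{CL}, the space $\{E_{ext,R}=0\}$ is identified with the kernel of a truncated Radon transform. This kernel is shown to be finite dimensional on each harmonic, and it is then determined through its invariance under dilations and under $\Delta$.

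\subsection{Outline and organisation of the paper}

To prove Theorem~\ref{th:ext}, we start from the waves which should be orthogonal to $P(R)$, because they can be written down. Let $V$ be the linear span of the spherical waves
\[
r^lY_\ell(\omega)\Big(\frac1r\partial_r\Big)^{l+\mu}\big[\varphi(t+r)+\varphi(t-r)\big],\qquad \ell\in\M,\quad \varphi\in C_c^\infty(\R\setminus[-R,R]).
\]
We make three observations.
\begin{enumerate}
\item On $V$, $2E_{ext,R}$ is the total energy. One only has to look at supports.
\item $V^\perp\subset P(R)$. Indeed, orthogonality to $V$ is an Euler equation for each spherical harmonic coefficient, and the $\alpha_k$ come from its characteristic roots.
\item $E_{ext,R}$ vanishes on $P(R)$, because the Taylor series in time of the generators terminates in $\mathcal C_R$.
\end{enumerate}
The theorem then follows from $\Hc=\overline V\oplus V^\perp$. No asymptotic expansion is involved, and $u_0$ and $u_1$ are handled by the same equation.

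Several ingredients have earlier sources. The spherical waves and the dimension shift by $r^{-1}\partial_r$ are classical. The splitting into outgoing and incoming waves, and their orthogonality in odd dimension, are those of Lax and Phillips \cite{LP}. The terminating solutions in (3) appear, for radial data, in \cite[Remark 5]{KLLS}, and in general in \cite{CL}. Closest to (2) is the work of Belishev and Vakulenko \cite{BV06} (see also \cite{BV13}) in control theory: for $d=3$, they found that the functions of $L^2(|x|>R)$ orthogonal to all incoming waves form the closed span of the $g_{k,\ell}$ with $\alpha_k<-3/2$. Our contribution is to combine these ideas into a direct proof of Theorem~\ref{th:ext}. We use none of the results just quoted.

Theorem~\ref{th:rad} is also proved by testing on explicit solutions, namely Poisson kernels at complex time. This is done in Section~\ref{sec:rad}. Section~\ref{sec:ext} contains the whole proof of Theorem~\ref{th:ext}, and can be read without Section~\ref{sec:rad}.

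\section{Proof of Theorem \ref{th:rad}}\label{sec:rad}

\emph{Step 1: Reduction to Poisson kernels.}
For $v\in L^2(\R^d)$, let
\[
J_tv(s,\omega)=\one_{s>-t}\,(t+s)^\mu\,v((t+s)\omega).
\]
By Plancherel's theorem and polar coordinates, $J_te^{\pm it|D|}$ and $A^\pm$ are isometries from $L^2(\R^d)$ into $L^2(\R\times\Sp)$. We claim that
\begin{equation}\label{eq:J}
J_te^{\pm it|D|}f\to A^\mp f\quad\text{in }L^2(\R\times\Sp)\text{ as }t\to+\infty .
\end{equation}
Restricting to $s>-t$ then gives \eqref{eq:half}. Restricting to $|s|\ge R$ gives \eqref{eq:conc}, since $\|A^\mp f\|_{L^2(|s|\ge R)}\to0$ as $R\to+\infty$.

Complex conjugation exchanges the two signs in \eqref{eq:J}, so we consider $e^{it|D|}$ only. As the operators are isometries, it suffices to check \eqref{eq:J} on a family with dense span. We take
\[
\hat f(\xi)=e^{-|\xi|-iy\cdot\xi},\qquad y\in\R^d .
\]
If $g\in L^2$ is orthogonal to all these $f$, then the integrable function $e^{-|\xi|}\hat g$ has zero Fourier transform, so $g=0$. Hence the span is dense.

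\emph{Step 2: The limit for a Poisson kernel.}
For $a>0$ one has \cite[Chapter I, Theorem 1.14]{SW}
\[
\frac1{(2\pi)^d}\int_{\R^d}e^{iz\cdot\xi-a|\xi|}d\xi=\frac{\Gamma(\mu+1)}{\pi^{\mu+1}}\,\frac{a}{(a^2+|z|^2)^{\mu+1}},\qquad z\in\R^d.
\]
By analytic continuation this holds for $\operatorname{Re}a>0$, with the principal branch of the power. Fix $(s,\omega)$, and choose $a=1-it$ and $z=(t+s)\omega-y$. With $\rho=s-\omega\cdot y$, we have $a^2+|z|^2=2t(\rho-i)+O(1)$ as $t\to+\infty$. Therefore
\[
(J_te^{it|D|}f)(s,\omega)\to\frac{\Gamma(\mu+1)}{(2\pi)^{\mu+1}}\,\frac{-i}{(\rho-i)^{\mu+1}}
=\frac{e^{i\tau}}{(2\pi)^{\mu+1}}\,\frac{\Gamma(\mu+1)}{(1+i\rho)^{\mu+1}} .
\]
The last quotient is $\int_0^\infty\lambda^\mu e^{-\lambda(1+i\rho)}d\lambda$, so by \eqref{def:A} the limit is $A^-f(s,\omega)$. Thus $F_t=J_te^{it|D|}f$ tends pointwise to $F=A^-f$, and $\|F_t\|_{L^2}=\|F\|_{L^2}$. Fatou's lemma, applied to $2|F_t|^2+2|F|^2-|F_t-F|^2\ge0$, yields \eqref{eq:J}.

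\emph{Step 3: The wave equation.}
Let $f=\frac12(u_0+(i|D|)^{-1}u_1)$ and $g=\frac12(u_0-(i|D|)^{-1}u_1)$. Then
\[
\nabla_{t,x}u(t)=e^{it|D|}\begin{pmatrix}i|D|f\\ \nabla f\end{pmatrix}+e^{-it|D|}\begin{pmatrix}-i|D|g\\ \nabla g\end{pmatrix},
\]
and part 1) applies to every component. This gives the analogue of \eqref{eq:conc}. At $\xi=\nu\omega$, the Fourier transform of the first vector (for $\nu<0$) and that of the second vector (for $\nu>0$) are both equal to
\[
\frac12\big(i\nu\,\hat u_0(\nu\omega)-\hat u_1(\nu\omega)\big)\begin{pmatrix}-1\\ \omega\end{pmatrix}.
\]
Now \eqref{eq:wave} follows from \eqref{eq:half} and \eqref{def:A}. \qed

\section{Spherical waves outside a ball}\label{sec:ext}

In this section $d\ge3$ is odd, $R>0$ is fixed, and we prove Theorem~\ref{th:ext}. We use only the following textbook facts.
\begin{itemize}
\item Conservation of energy: $\langle u,v\rangle_\Hc=\int\nabla_{t,x}u\cdot\overline{\nabla_{t,x}v}\,dx$ at any time $t$.
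\item Finite speed of propagation: two solutions of the wave equation with locally finite energy in $\mathcal C_R$, whose data agree for $|x|>R$, agree in $\mathcal C_R$.
\item Hardy's inequality: $v/|x|\in L^2(\R^d)$ for $v\in\dot H^1(\R^d)$.
\item Expansion in spherical harmonics: every $u\in\Hc$ is the orthogonal sum, convergent in $\Hc$, of the solutions $u^\ell$ with data $(u_{0,\ell}(r)Y_\ell(\omega),u_{1,\ell}(r)Y_\ell(\omega))$, where
\[
u_{\sigma,\ell}(r)=\int_{\Sp}u_\sigma(r\omega)\overline{Y_\ell(\omega)}\,d\omega,\qquad\sigma\in\{0,1\}.
\]
\end{itemize}

\subsection{Outgoing and incoming waves}

Given $\ell\in\M$, denote
\[
H_\ell(x)=r^lY_\ell(\omega),\qquad m=l+\frac{d-1}2,\qquad \Dr=\frac1r\partial_r .
\]
Since $d$ is odd, $m$ is an integer. Since $H_\ell$ is a homogeneous harmonic polynomial of degree $l$, for any smooth $h=h(r)$ we have
\begin{equation}\label{eq:Lm}
\Delta(H_\ell\,h)=H_\ell\,L_mh,\qquad\text{where}\quad L_n:=\partial_r^2+\frac{2n}r\partial_r=r^2\Dr^2+(2n+1)\Dr .
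\end{equation}
From $\Dr(r^2h)=r^2\Dr h+2h$ we get $\Dr L_n=L_{n+1}\Dr$. Hence $L_m\Dr^m=\Dr^m\partial_r^2$, that is,
\begin{equation}\label{eq:inter}
\Delta(H_\ell\,\Dr^mh)=H_\ell\,\Dr^mh''.
\end{equation}
For $\varphi\in C_c^\infty(\R)$, define
\[
w_{\ell,\varphi}(t,x)=H_\ell(x)\,\Dr^m\big[\varphi(t+r)+\varphi(t-r)\big].
\]
The bracket is smooth and even in $r$. The operator $\Dr$ preserves such functions, as $\Dr h(r)=\int_0^1h''(\theta r)\,d\theta$, so $w_{\ell,\varphi}$ is smooth, including at $x=0$. It has compact support at each time, and it solves the wave equation by \eqref{eq:inter}.

Let $V_+$ be the linear span of the $w_{\ell,\varphi}$ with $\ell\in\M$ and $\varphi\in C_c^\infty((-\infty,-R))$. Let $V_-$ be defined likewise with $\varphi\in C_c^\infty((R,+\infty))$. We set $V=V_++V_-\subset\Hc$.

\begin{lem}\label{lem:V}
For every $w\in V$, one has $2E_{ext,R}(w)=\|w\|_\Hc^2$.
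\end{lem}

\begin{proof}
Write $w=w_++w_-$ with $w_\pm\in V_\pm$. Choose $M$ such that the finitely many profiles $\varphi$ involved are supported in $(-M,M)$.

For $t>M$, the terms $\varphi(t+r)$ vanish. Hence $w_+$ is supported in $r>t+R$, and $w_-$ in $r<t-R$. It follows that $\langle w_+,w_-\rangle_\Hc=0$ and $e_w(t)=\|w_+\|_\Hc^2$.

For $t<-M$, the terms $\varphi(t-r)$ vanish. Hence $w_-$ is supported in $r>|t|+R$, and $w_+$ in $r<|t|-R$. It follows that $e_w(t)=\|w_-\|_\Hc^2$.

Summing, $2E_{ext,R}(w)=\|w_+\|_\Hc^2+\|w_-\|_\Hc^2=\|w\|_\Hc^2$.
\end{proof}

\subsection{The orthogonal complement}

\begin{lem}\label{lem:perp}
If $u\in V^\perp$, then $u^\ell\in\Kc+P_\ell(R)$ for every $\ell\in\M$. In particular, $V^\perp\subset P(R)$.
\end{lem}

\begin{proof}
Let $a\in C_c^\infty((R,+\infty))$ be real valued. For the profiles $\varphi(s)=\frac12a(|s|)$ and $\varphi(s)=\frac12\sgn(s)\,a'(|s|)$, the wave $w_{\ell,\varphi}\in V$ has initial data
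\[
(H_\ell\,\Dr^ma,\,0)\qquad\text{and}\qquad(0,\,H_\ell\,\Dr^ma''),
\]
respectively. We write that $u$ is orthogonal to both. For the first one, we integrate by parts and use \eqref{eq:inter}. In both cases the result is
\[
\int_R^{+\infty}u_{\sigma,\ell}(r)\,(\Dr^ma'')(r)\,r^{l+d-1}dr=0,\qquad\sigma\in\{0,1\}.
\]
Since $a$ is arbitrary, $h=r^{l+d-1}u_{\sigma,\ell}$ satisfies
\begin{equation}\label{eq:euler}
\partial_r^2\Big(\partial_r\,\frac1r\Big)^mh=0\quad\text{on }(R,+\infty)
\end{equation}
in the sense of distributions. By successive integrations, the solutions of \eqref{eq:euler} are smooth and form a space of dimension $m+2$. The operator in \eqref{eq:euler} maps $r^\beta$ to
\[
(\beta-1)(\beta-3)\cdots(\beta-2m+1)\cdot(\beta-2m)(\beta-2m-1)\,r^{\beta-2m-2}.
\]
So the $m+2$ distinct powers $r,r^3,\dots,r^{2m+1}$ and $r^{2m}$ form a basis of solutions. Dividing by $r^{l+d-1}$, we find constants $c,c_0,\dots,c_m$ such that
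\[
u_{\sigma,\ell}(r)=c\,r^l+\sum_{k=0}^mc_k\,r^{\alpha_k}\qquad\text{for }r>R .
\]
On the other hand, $r^{\sigma-1}u_{\sigma,\ell}\in L^2(r^{d-1}dr)$, by Hardy's inequality when $\sigma=0$. Looking at the largest exponent with a non zero coefficient, we see that $c=0$, and that $c_k=0$ unless
\begin{equation}\label{eq:adm}
\alpha_k+\sigma-1<-\frac d2 .
\end{equation}
These are the conditions defining $P_\ell(R)$. Thus the data of $u^\ell$ agree for $r>R$ with an element of $P_\ell(R)$, which is the first assertion. The second one follows because $u=\sum_\ell u^\ell$ and $P(R)$ is closed.
\end{proof}

\subsection{Non radiative solutions and conclusion}

\begin{lem}\label{lem:P}
Let $u\in\Kc+P_\ell(R)$. Then $u=v_\ell(t,r)Y_\ell(\omega)$ in $\mathcal C_R$, with $v_\ell$ of the form \eqref{eq:form}, and $E_{ext,R}(u)=0$.
\end{lem}

\begin{proof}
Let $p_k=r^{\alpha_k}Y_\ell(\omega)$. For $x\ne0$, \eqref{eq:Lm} gives $\Delta p_k=2k(\alpha_k-l)\,r^{-2}p_k$. Hence $\Delta p_0=0$, and $\Delta p_k$ is a multiple of $p_{k-1}$ for $k\ge1$. Consequently $\Delta^{k+1}p_k=0$, and
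\[
z_{k,\sigma}(t,x)=\sum_{n=0}^k\frac{t^{2n+\sigma}}{(2n+\sigma)!}\,\Delta^np_k(x)
\]
solves the wave equation for $x\ne0$. Its data are $(p_k,0)$ if $\sigma=0$, and $(0,p_k)$ if $\sigma=1$. By finite speed of propagation, $u$ coincides in $\mathcal C_R$ with a finite linear combination of the $z_{k,\sigma}$ for which \eqref{eq:adm} holds.

The term of index $n$ in $z_{k,\sigma}$ is a multiple of $t^ir^{j-d-l}Y_\ell(\omega)$, where $i=2n+\sigma$ and $j=2(k-n)+2$. By \eqref{eq:adm}, the integer $i+j=\alpha_k+\sigma+l+d$ is smaller than $B+\frac12$. So $i+j\le B$, which gives \eqref{eq:form}.

Finally, $z_{k,\sigma}$ is homogeneous of degree $\alpha_k+\sigma$ in $(t,x)$, and smooth for $x\neq0$. Therefore $|\nabla_{t,x}z_{k,\sigma}|\le Cr^{\alpha_k+\sigma-1}$ for $r\ge|t|$. By \eqref{eq:adm}, this bound is square integrable on $\{|x|\ge R\}$, so $e_u(t)\to0$ as $t\to\pm\infty$.
\end{proof}

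\begin{proof}[Proof of Theorem \ref{th:ext}]
Let $N(u)=\sqrt{2E_{ext,R}(u)}$. This is a seminorm on $\Hc$, as the limit of the seminorms $(e_u(t)+e_u(-t))^{1/2}$. It is continuous, because $N(u)\le\sqrt2\,\|u\|_\Hc$. Lemmas~\ref{lem:V} and~\ref{lem:P} therefore imply that
\[
N=\|\cdot\|_\Hc\ \text{ on }\overline V,\qquad N=0\ \text{ on }P(R).
\]
Decompose $u\in\Hc$ as $u=w+p$, with $w\in\overline V$ and $p\in V^\perp$. By Lemma~\ref{lem:perp}, $p\in P(R)$. Hence $N(p)=0$ and
\[
N(u)=N(w)=\|w\|_\Hc .
\]
If $u\in P(R)$, this forces $w=0$. Thus $P(R)=V^\perp$, and $p=\pi_Ru$ for every $u\in\Hc$. The equality $\|u\|_\Hc^2=\|w\|_\Hc^2+\|p\|_\Hc^2$ is now \eqref{eq:main}.

Let $u\in P(R)=V^\perp$. The series $u=\sum_\ell u^\ell$ converges in the energy norm, uniformly in $t$ by conservation of energy. By Lemmas~\ref{lem:perp} and~\ref{lem:P}, each $u^\ell$ is equal in $\mathcal C_R$ to $v_\ell(t,r)Y_\ell(\omega)$, with $v_\ell$ as in \eqref{eq:form}.
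\end{proof}

\begin{remark}
Lemma~\ref{lem:V} and the derivation of \eqref{eq:euler} remain valid for $R=0$. No non zero combination of powers of $r$ is square integrable on $(0,+\infty)$, so in that case $V^\perp=\{0\}$. We recover the identity $2E_{ext,0}(u)=\|u\|_\Hc^2$ of \cite{DKM}.
\end{remark}

\end{document}
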